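# A short proof of the correspondence between E-unitary and F-inverse monoids and closure operators on Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szakács proved that the $X$-generated $E$-unitary inverse monoids with greatest group image $G$ form a category equivalent to that of the invariant finitary closure operators on connected subgraphs of the Cayley graph of $G$. She proved the same for $F$-inverse monoids and arbitrary subgraphs. We give one short proof of both statements, using only the basic properties of the natural partial order. The closure operator of a monoid is given by an explicit formula, and its idempotence reduces to the transitivity of that order.

## 1. Introduction

### The theorem

Let $X$ be any set and let $G$ be a group generated by a map $x\mapsto x_G$, not necessarily injective. Put $X^{\pm}=X\sqcup X^{-1}$. The Cayley graph $\Gamma$ has vertex set $G$. For each $g\in G$ and $x\in X^\pm$ it has an edge $(g,x)$ from $g$ to $gx_G$, whose inverse is $(gx_G,x^{-1})$. A *subgraph* is a nonempty set of vertices and edges closed under taking endpoints and inverse edges. The group $G$ acts on subgraphs by left translation.

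An $X$-generated inverse monoid $S$ *has greatest group image $G$* if there is a homomorphism $\pi\colon S\to G$ that respects the generators and whose fibres are the classes of the least group congruence. It is *$E$-unitary* if $\pi^{-1}(1)$ consists of idempotents.

An inverse monoid is *$F$-inverse* if the class of each element $s$ under the least group congruence has a greatest element $s^{\mathfrak m}$. For $F$-inverse monoids, generation and homomorphisms refer to the signature $(\cdot,1,{}^{-1},{}^{\mathfrak m})$.

We treat two cases together.

* **Case E.** $\mathcal M$ is the category of $X$-generated $E$-unitary inverse monoids with greatest group image $G$, and $\mathcal P$ is the set of connected subgraphs of $\Gamma$.
* **Case F.** $\mathcal M$ is the category of $X$-generated $F$-inverse monoids with greatest group image $G$, and $\mathcal P$ is the set of all subgraphs of $\Gamma$.

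The morphisms of $\mathcal M$ are the homomorphisms that respect the generators.

A *closure operator* is an extensive, monotone, idempotent map $c\colon\mathcal P\to\mathcal P$. It is *invariant* if $c(g\Delta)=g\,c(\Delta)$ for all $g$ and $\Delta$. It is *finitary* if $c(\Delta)$ is always the union of the graphs $c(K)$ with $K\in\mathcal P$ finite and $K\subseteq\Delta$. Let $\mathcal C$ be the set of invariant finitary closure operators. Write $c\le d$ if $c(\Delta)\subseteq d(\Delta)$ for all $\Delta\in\mathcal P$, and regard this poset as a category.

**Theorem** (Szakács [9, Theorem 4.7]). *In both cases, the categories $\mathcal M$ and $\mathcal C$ are equivalent.*

Section 4 checks that our equivalence is the one constructed in [9], and comments on two conventions in the statement.

### Previous work

The proof in [9] develops an idea of Szakács and Szendrei [10]. It specifies the closure operator of a monoid by its closed graphs, using Ranzato's description of closure systems in posets [6], and proves separately that the operator is finitary.

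Recovering the monoid from the operator then takes a different argument in each case. Case E uses Stephen's theory of Schützenberger graphs [8] and Steinberg's proof of McAlister's $P$-theorem [7]. Case F introduces $F$-Schützenberger graphs and argues by induction along a sequence of $P$-expansions, using a lemma of Auinger, Kudryavtseva and Szendrei [1, Lemma 4.6]. The operator is recovered from its monoid by computing these two kinds of graph.

Kudryavtseva and Lemut Furlani treat closely related questions through quotients of the Margolis–Meakin expansion [5] by dual-closure operators; see [2] and [3, §5]. In particular, [2] simplifies the proof of the universal property of the initial object in Case F by adjoining a generator for each element of $G$. Their approach takes the universal property of the Margolis–Meakin expansion as an input.

### What is new

The contribution of this note is a single self-contained proof of both cases. It rests on two simplifications.

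1. We define the closure operator of $S$ by one application of all the relations of $S$. In Stephen's language, this is a single full $P$-expansion. Every required property except idempotence is then visible from the formula, and no iteration is needed.
2. We link monoids and operators by one condition, $(\ast)$ below. A single comparison argument then gives the functoriality of both constructions and shows that they are mutually inverse.

The proof uses no Schützenberger graphs, no Stephen's procedure, no structure theorem for $E$-unitary monoids, no theory of closure systems and no previously known universal property.

Several ideas are borrowed. The graph of a word comes from [5], jumps from [1], and the encoding of jumps by letters from [2]. Condition $(\ast)$ is modelled on Stephen's description of the words readable in a Schützenberger graph [8]. The monoid in Step 2 is that of [9], written as a quotient as in [2]. The Lemma in Section 2 is a form of the known fact behind the universal properties in [5] and [1], and we prove it directly.

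We assume only the following textbook facts [4]. A monoid is inverse if and only if it is regular and its idempotents commute. In the natural partial order, $s\le t$ means $s=ss^{-1}t$. Equivalently, $s$ is obtained by multiplying $t$ by an idempotent, on either side. This order is compatible with products and inverses.

## 2. Words and their graphs

In Case E let $A=X^\pm$. In Case F let $A$ consist of $X^\pm$ and a new letter $\hat g$, called a *jump*, for each $g\in G$. Put $\hat g^{-1}=\widehat{g^{-1}}$, and invert words in $A^*$ in the usual way.

A word $w\in A^*$ has a value $w_G\in G$ and a value $w_S$ in each $S\in\mathcal M$. For a jump, we put $\hat g_G=g$ and let $\hat g_S$ be the greatest element of $\pi^{-1}(g)$. Evaluation respects products and inverses, and $\pi(w_S)=w_G$. In Case F we also have $(w_S)^{\mathfrak m}=(\widehat{w_G})_S$. Hence every element of $S$ is the value of a word.

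**(W1)** *If $w_G=1$, then $w_S$ is idempotent.*

In Case E this is the definition. In Case F, the identity is maximal in $S$, so it is the greatest element of $\pi^{-1}(1)$, and everything below it is idempotent.

**(W2)** *There is a morphism $S\to T$ in $\mathcal M$, necessarily unique, if and only if $u_S=v_S$ implies $u_T=v_T$ for all words $u,v$.*

Indeed, a morphism must send $w_S$ to $w_T$. For jumps this holds because $\hat g_S=(z_S)^{\mathfrak m}$ for any word $z$ over $X^\pm$ with $z_G=g$. Conversely, if $w_S\mapsto w_T$ is well defined, it respects the generators and all the operations.

Define a finite graph $[w]\in\mathcal P$ by reading $w$ from the vertex $1$. Its vertices are the elements $p_G$, for all prefixes $p$ of $w$, including the empty one. Its edges are the $(p_G,x)$ and their inverses, for all prefixes $px$ of $w$ with $x\in X^\pm$. Thus jumps contribute no edges. The definition gives:

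**(W3)** *$[uv]=[u]\cup u_G[v]$ and $[u^{-1}]=u_G^{-1}[u]$. Hence $[uu^{-1}v]=[u]\cup[v]$.*

**(W4)** *Let $1\in\Delta\in\mathcal P$. Every vertex $g$ of $\Delta$ equals $p_G$ for a word $p$ with $[p]\subseteq\Delta$. Every finite subset of $\Delta$ lies in some $[u]\subseteq\Delta$.*

For $p$, take the label of a path from $1$ to $g$ in $\Delta$ in Case E, and take $\hat g$ in Case F. An edge $(g,x)$ of $\Delta$ then lies in $[px]\subseteq\Delta$, and (W3) takes care of finite unions.

Write $e_S(w)=w_Sw_S^{-1}$, or just $e(w)$ when $S$ is clear. If $q$ is a prefix of $w$, then $e(w)\le e(q)$.

**Lemma.** *Let $S\in\mathcal M$. If $[w]\subseteq[u]$, then $e(u)\le e(w)$.*

*Proof.* We use induction on the length of $w$. For the empty word, $e(w)=1$. Let $w=va$ with $a\in A$, so that $e(u)\le e(v)$ by induction. We claim that some prefix $q$ of $uu^{-1}$ satisfies
$$v_S^{-1}q_S\le a_S .$$

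* If $a\in X^\pm$, then $(v_G,a)$ is an edge of $[u]$. The word $uu^{-1}$ traverses every edge of $[u]$ in both directions, so it has a prefix $q=pa$ with $p_G=v_G$. The claim holds because $v_S^{-1}p_S$ is idempotent by (W1).
* If $a=\hat g$, then $w_G$ is a vertex of $[u]$, so $w_G=q_G$ for a prefix $q$ of $u$. The claim holds because $v_S^{-1}q_S$ lies in $\pi^{-1}(g)$, whose greatest element is $a_S$.

Multiplying on the left by $v_S$ gives $e(v)q_S\le w_S$, and hence $e(v)e(q)\le e(w)$. Since $e(u)\le e(v)$ and $e(u)=e(uu^{-1})\le e(q)$, we get $e(u)\le e(w)$. ∎

## 3. Proof of the theorem

Abbreviate $c([u])$ to $c[u]$. Say that $S\in\mathcal M$ and $c\in\mathcal C$ *match* if, for all words $u$ and $w$,
$$[w]\subseteq c[u]\iff e_S(u)\le e_S(w). \tag{$\ast$}$$

### Step 1. Every monoid $S\in\mathcal M$ matches an operator $c=c_S$.

For $\Delta\in\mathcal P$ put
$$c(\Delta)=\bigcup\bigl\{\,g[v]\ :\ g\in G,\ u,v\in A^*,\ u_S=v_S,\ g[u]\subseteq\Delta\,\bigr\}. \tag{1}$$
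Taking $u=v$ of length at most one shows that $\Delta\subseteq c(\Delta)$. Each graph $g[v]$ in the union belongs to $\mathcal P$ and shares the vertex $g$ with $\Delta$, so $c(\Delta)\in\mathcal P$. The map $c$ is clearly monotone and invariant. It is finitary because each $g[u]$ is a finite member of $\mathcal P$.

We claim that, whenever $1\in\Delta$,
$$[w]\subseteq c(\Delta)\iff e(u)\le e(w)\ \text{ for some word $u$ with } [u]\subseteq\Delta. \tag{2}$$

Suppose there is such a $u$. Then $v=ww^{-1}u$ satisfies $v_S=u_S$, so $[w]\subseteq[v]\subseteq c(\Delta)$.

Conversely, suppose $[w]\subseteq c(\Delta)$. Then $[w]$ is covered by finitely many graphs $g_i[v_i]$, where $g_i[u_i]\subseteq\Delta$ and $(u_i)_S=(v_i)_S$. By (W4), choose words $p_i$ with $(p_i)_G=g_i$ and $[p_i]\subseteq\Delta$. By (W3) we may replace $(g_i,u_i,v_i)$ with $(1,p_iu_i,p_iv_i)$, and so assume that every $g_i$ is $1$. Put
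$$u=u_1u_1^{-1}\cdots u_nu_n^{-1},\qquad v=v_1v_1^{-1}\cdots v_nv_n^{-1}.$$
Then $u_S=v_S$, and (W3) gives $[u]\subseteq\Delta$ and $[w]\subseteq[v]$. By the Lemma, $e(u)=e(v)\le e(w)$. This proves (2).

To show that $c(c(\Delta))=c(\Delta)$, we may translate $\Delta$ so that $1\in\Delta$. Let $[w]\subseteq c(c(\Delta))$. Two applications of (2) give words $u,u'$ with $[u']\subseteq\Delta$ and
$$e(u')\le e(u)\le e(w).$$
So $[w]\subseteq c(\Delta)$, again by (2). Such graphs $[w]$ cover $c(c(\Delta))$ by (W4). Hence $c$ is idempotent, and $c\in\mathcal C$.

Finally, the Lemma shows that $e(u)$ is the least of the idempotents $e(u')$ with $[u']\subseteq[u]$. So (2), applied to the graph of a word, is exactly $(\ast)$.

### Step 2. Every operator $c\in\mathcal C$ matches a monoid $S=S_c$.

Define an equivalence relation on $A^*$ by
$$u\sim v\iff u_G=v_G\ \text{ and }\ c[u]=c[v].$$
By (W3) and invariance, $[uv]\subseteq c[u]\cup u_G\,c[v]\subseteq c[uv]$. The middle graph belongs to $\mathcal P$, since both of its parts contain $u_G$. Therefore
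$$c[uv]=c\bigl(c[u]\cup u_G\,c[v]\bigr), \tag{3}$$
and so $\sim$ is a congruence. Let $S=A^*/{\sim}$, write $w_S$ for the class of $w$, and define $\pi\colon S\to G$ by $\pi(w_S)=w_G$.

If $u_G=v_G=1$, then (W3) gives $uu\sim u$ and $uv\sim vu$. Every idempotent maps to $1$ in $G$, so the idempotents of $S$ are exactly the elements of $\pi^{-1}(1)$, and they commute. Also $ww^{-1}w\sim w$ for every word $w$, by (W3). Hence $S$ is an inverse monoid with $(w_S)^{-1}=(w^{-1})_S$.

If $\pi(s)=\pi(t)$, then $st^{-1}$ is idempotent, so every homomorphism from $S$ to a group identifies $s$ and $t$. Thus $G$ is the greatest group image of $S$, and $S$ is $E$-unitary. In Case E, this shows that $S\in\mathcal M$.

In Case F, let $w_G=g$. Then $[\hat g]=\{1,g\}\subseteq[w]$, so $ww^{-1}\hat g\sim w$, that is, $w_S\le\hat g_S$. Thus $S$ is $F$-inverse and $\hat g_S=(w_S)^{\mathfrak m}$. Since $w$ can be chosen over $X^\pm$, the set $X$ generates $S$ in the extended signature. So again $S\in\mathcal M$, and the notation $w_S$ agrees with that of Section 2.

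In both cases, $(\ast)$ holds because
$$e(u)\le e(w)\iff ww^{-1}u\sim u\iff c\bigl([w]\cup[u]\bigr)=c[u]\iff[w]\subseteq c[u].$$

### Step 3. If $S$ matches $c$ and $T$ matches $d$, then there is a morphism $S\to T$ if and only if $c\le d$.

Suppose there is a morphism. It preserves the natural order, so by $(\ast)$, $[w]\subseteq c[u]$ implies $[w]\subseteq d[u]$. By (W4), $c[u]\subseteq d[u]$ for all $u$. Again by (W4), every finite member of $\mathcal P$ is a translate of some $[u]$. Since $c$ and $d$ are invariant and finitary, $c\le d$.

Conversely, suppose $c\le d$ and $u_S=v_S$. Then $u_G=v_G$, and $(\ast)$ turns $e_S(u)=e_S(v)$ into $e_T(u)=e_T(v)$. Since $v_T^{-1}u_T$ is idempotent by (W1),
$$u_T=v_T\,(v_T^{-1}u_T)\le v_T .$$
By symmetry $u_T=v_T$, and (W2) gives the morphism.

### Conclusion

In both categories there is at most one morphism from one object to another. So by Step 3, the assignments $S\mapsto c_S$ and $c\mapsto S_c$ are functors. Step 3 also shows that two operators matching the same monoid are equal, and that two monoids matching the same operator are isomorphic in $\mathcal M$. Therefore
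$$c_{S_c}=c\qquad\text{and}\qquad S_{c_S}\cong S.$$
These isomorphisms are natural because morphisms are unique. This proves the theorem. ∎

## 4. Remarks

These remarks are not needed for the proof.

**The functors are those of [9].** By (1), a graph $\Delta$ is $c_S$-closed if and only if $g[u]\subseteq\Delta$ and $u_S=v_S$ together imply $g[v]\subseteq\Delta$. This is the condition in [9, Definitions 3.1 and 3.3], once each factor $z^{\mathfrak m}$ of a term is written as the jump $\widehat{z_G}$. A closure operator is determined by its closed elements, so the two definitions of $c_S$ agree.

In [9, Definition 4.1], the monoid of $c$ consists of the pairs $(\Delta,g)$ such that $1,g\in\Delta$ and $\Delta=c(K)$ for some finite $K\in\mathcal P$. The product is
$$(\Delta,g)(\Xi,h)=\bigl(c(\Delta\cup g\Xi),\,gh\bigr).$$
By (3) and the definition of $\sim$, the map $w_{S_c}\mapsto(c[w],w_G)$ is an injective homomorphism into that monoid, and it respects the generators. It is also surjective. Given $(\Delta,g)$, use (W4) to choose $u$ and $p$ with $K\subseteq[u]\subseteq\Delta$, $[p]\subseteq\Delta$ and $p_G=g$, and take $w=uu^{-1}p$.

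Thus we have also proved the structure results [9, Propositions 4.3 and 4.4], with the graph attached to $u_S$ described as $c_S[u]$. Taking $c$ to be the identity, which is the least element of $\mathcal C$, shows that the expansions of [5] and [1] are the initial objects of $\mathcal M$ in Cases E and F respectively.

**Two conventions.** Our statement makes two points explicit. Both are necessary for the theorem to hold.

First, subgraphs are nonempty. Equivalently, one may admit the empty graph and require it to be closed. Without such a convention, $X=\varnothing$ would give one monoid but two non-isomorphic operators, sending the empty graph to itself or to $\Gamma$.

Second, operators in Case F are compared on all subgraphs. The definition of morphisms in the preprint [9] mentions only connected subgraphs, evidently by a misprint. For example, let $X=\{x\}$ and let $G$ have order two. One operator fixes the edgeless subgraphs and sends all others to $\Gamma$. Another fixes the one-vertex subgraphs and sends all others to $\Gamma$. They are distinct but agree on connected subgraphs. Since $\mathcal C$ is finite here, comparing only on connected subgraphs would leave fewer isomorphism classes of operators than of monoids.
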